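\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Vb}{\overline{\mathbf{V}}_{\mathrm{GP}}}
\newcommand{\Xb}{\overline{\mathbf{X}}_{\mathrm{GP}}}
\newcommand{\SDb}{\overline{\mathbf{S}}_{\mathrm{GP}}}
\newcommand{\Mb}{\overline{\mathrm{M}}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\trop}{trop}
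\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title[Mustafin degenerations of points on a rational normal curve]{Mustafin degenerations of points on a rational normal curve and tropical compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mustafin degenerations give a compactification of the moduli space of $n$ points in $\PP^{r-1}$. We study the closure in it of the locus of points on a rational normal curve, for all $r\geq3$ and $n\geq r+2$. Geiger and Schaffler showed that for six points on a conic its normalization is a tropical compactification. We prove that this holds if and only if $n\leq r+5$ or $(r,n)$ is one of $(3,9)$, $(4,10)$, $(5,11)$. For all $r$ and $n$, and without normalizing, we show that the closure is an explicit blow up of $\Mb_{0,n}$ and that the rational normal curve degenerates to a stable $n$-pointed curve. For six points on a conic the closure is smooth.
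\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf{B}(r,n)$ be the moduli space of $n$ linearly general points in $\PP^{r-1}$. A one-parameter family of such points singles out finitely many lattices, and hence a Mustafin degeneration of $\PP^{r-1}$ \cite{CHSW11}. For $r=3$, Schaffler and Tevelev \cite{ST22}, following Gerritzen and Piwek \cite{GP91}, constructed a compactification $\Xb(r,n)$ that carries all these degenerations. Their construction makes sense for every $r$ (see Section~\ref{sec:prelim}).

Geiger and Schaffler \cite{GS26} studied the closure $\SDb(3,6)\subseteq\Xb(3,6)$ of the locus of self-dual configurations, that is, of six points on a conic. They proved that its normalization $\SDb(3,6)^\nu$ is a tropical compactification in the sense of \cite{Tev07}. They also proved, stratum by stratum, that over this normalization the conics extend to a flat family of stable curves.

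In this paper we determine how far these two statements extend. Let $\mathbf{V}(r,n)\cong\M_{0,n}$ be the locus in $\mathbf{B}(r,n)$ of points on a rational normal curve, and let $\Vb(r,n)$ be its closure in $\Xb(r,n)$. Thus $\Vb(3,6)=\SDb(3,6)$.

\begin{theorem}[Theorem~\ref{thm:tropical} and Theorem~\ref{thm:family}]
\label{thm:main}
Let $r\geq3$ and $n\geq r+2$.
\begin{enumerate}
\item The normalization $\Vb(r,n)^\nu$ is a tropical compactification of $\mathbf{V}(r,n)$ if and only if
\begin{equation}
\label{eq:range}
n\leq r+5\qquad\text{or}\qquad(r,n)\in\{(3,9),\,(4,10),\,(5,11)\}.
\end{equation}
Its fan is then the subdivision $\widehat{\Sigma}(r,n)$ of the space of trees given in Definition~\ref{def:fan}.
\item For all $r$ and $n$, the family of Mustafin degenerations over $\Vb(r,n)$ itself contains a flat family of stable $n$-pointed rational curves. Over $\mathbf{V}(r,n)$ this is the family of rational normal curves through the marked points.
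\end{enumerate}
\end{theorem}

For conics, the compactification is therefore tropical exactly when $n\leq9$. The failure outside \eqref{eq:range} does not depend on the choice of an embedding in a torus, and it passes to larger moduli spaces. In particular, $\Xb(3,n)^\nu$ is not tropical for $n\geq10$, in contrast with the case $n=6$ of \cite{ST22}. Neither is the normalized closure of the locus of $2r$ self-dual points in $\PP^{r-1}$ for $r\geq6$ (Corollary~\ref{cor:larger}).

Both parts rest on a description of $\Vb(r,n)$ as a scheme.

\begin{theorem}[Theorem~\ref{thm:blowup} and Theorem~\ref{thm:six}]
\label{thm:second}
The variety $\Vb(r,n)$ is the blow up of $\Mb_{0,n}$ along the product of the determinantal ideals $\dd_\bI$ of Definition~\ref{def:ideal}. The variety $\SDb(3,6)$ is smooth. It is obtained from $\Mb_{0,6}$ by blowing up $15$ points and then the strict transforms of $45$ curves.
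\end{theorem}

So the normalization in \cite{GS26} can be removed. Theorem~\ref{thm:second} also turns Theorem~\ref{thm:main}~(1) into a question on one-parameter families: is the order of vanishing of $\dd_\bI$ determined by the metric tree of the stable limit? For $n\leq r+5$ we prove more, namely that the tree determines the whole configuration of stable lattices (Theorem~\ref{thm:rigid}). In the three remaining cases of \eqref{eq:range}, individual generators of $\dd_\bI$ can vanish to unexpectedly high order, but we show that this does not affect the order of the ideal. The negative results come from two examples, with $(r,n)=(3,10)$ and $(6,12)$.

\begin{remark}
The Chow quotient of the space of points on a rational normal curve is always $\Mb_{0,n}$, by a theorem of Giansiracusa \cite{Gia13}. The tropicalization of this locus is described in \cite{CGMS21}. Once the morphism to $\Mb_{0,n}$ is available, Theorem~\ref{thm:main}~(2) follows quickly from Kapranov's work on Veronese curves \cite{Kap93}, so most of this paper concerns part (1). We do not decide whether $\Vb(r,n)$ is normal in general, nor whether the full self-dual locus is tropical for $r=4,5$.
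\end{remark}

\section{Preliminaries}
\label{sec:prelim}

Throughout, $r\geq3$, $d=r-1$ and $n\geq r+2$. We put $R=\CC[[t]]$ and $K=\CC((t))$, with absolute value $|\cdot|=e^{-\val}$. An \emph{arc} in a variety is a $K$-point. Closures carry the reduced structure. A \emph{frame} is a subset $I\subseteq[n]$ with $r+1$ elements.

\subsection{Compact moduli of points in projective space}

For a frame $I$, let $\PP_I$ be the space of lines in $\CC^I/\CC(1,\ldots,1)$. Its space of linear forms $E_I$ is spanned by the differences $X_i-X_j$ of coordinates. Given linearly general points $a_1,\ldots,a_n\in\PP^{r-1}$, there is a unique isomorphism $\psi_I\colon\PP^{r-1}\to\PP_I$ sending $a_i$ to the $i$-th coordinate point for all $i\in I$. The image of $\PP^{r-1}$ in $\prod_I\PP_I$ is a translate of the diagonal. It defines a point of the multigraded Hilbert scheme $\mathbf{H}$ \cite{HS04} of ideals in $S=\bigotimes_I\operatorname{Sym}E_I$ with the Hilbert function of the diagonal.

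Projecting four of the points from $r-2$ others gives a cross-ratio. These cross-ratios embed $\mathbf{B}(r,n)$ in a product of copies of $\PP^1$, and we write $\overline{\mathbf{B}}(r,n)$ for the closure.

\begin{definition}
Let $\Xb(r,n)$ be the closure of $\mathbf{B}(r,n)$ in $\overline{\mathbf{B}}(r,n)\times\mathbf{H}$. Let $\overline{\mathcal{M}}\subseteq\Xb(r,n)\times\prod_I\PP_I$ be the flat family defined by the universal ideal.
\end{definition}

For $r=3$ this is the space of \cite{ST22,GS26}; see \cite[Section~1]{ST22} for this description of $\overline{\mathbf{B}}(3,n)$. A lattice $L\subseteq K^r$ is \emph{stable} for an arc in $\mathbf{B}(r,n)$ if some $r+1$ of the points have linearly general limits in $\PP(L)$. Equivalently, some $\psi_I$ extends to an isomorphism $\PP(L)\cong\PP_I\times\Spec R$. By flatness, the pullback of $\overline{\mathcal{M}}$ to $\Spec R$ is the closure of its generic fiber. It is therefore the Mustafin variety of the stable lattices. Its central fiber, with the limits of the $n$ points, is an \emph{$n$-pointed Mustafin degeneration of $\PP^{r-1}$}.

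\subsection{Stable rational curves and tropical compactifications}
\label{sec:curves}

The closure $\overline{Y}$ of a subvariety $Y$ of a torus $\mathbb{T}$ in a toric variety is a \emph{tropical compactification} if it is proper and the multiplication map from $\mathbb{T}\times\overline{Y}$ to the toric variety is faithfully flat \cite{Tev07}. We use the following known facts.

\begin{enumerate}
\item[(M1)] The cross-ratios define a closed embedding of $\Mb_{0,n}$ in a product of copies of $\PP^1$ \cite[Theorem~9.18]{HKT09}.
\item[(M2)] If $(C;p_i,\,i\in I)$ is a stable rational curve, then $\omega_C(\sum p_i)$ is very ample, and residues identify its space of sections with $E_I$. This embeds the universal curve over $\Mb_{0,I}$ in $\Mb_{0,I}\times\PP_I$ \cite{Kap93}.
\item[(M3)] The space $\Mb_{0,n}$ is a tropical compactification of $\M_{0,n}$ in its intrinsic torus, with smooth multiplication map. Its fan $\Sigma_n$ is the space of metric trees. Every refinement $\Sigma$ of $\Sigma_n$ gives a normal tropical compactification $\Mb(\Sigma)$, obtained from $\Mb_{0,n}$ by toric base change \cite{Tev07,HKT09}. The boundary divisors of $\Mb(\Sigma)$ correspond to the rays of $\Sigma$.
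\end{enumerate}

For an arc $\bp=(p_1,\ldots,p_n)$ in $\M_{0,n}$, the point $\trop(\bp)$ of $\Sigma_n$ records the valuations of the cross-ratios. It is the dual tree of the stable limit, with $n$ infinite legs. The length of an edge is the valuation of a local equation of the corresponding boundary divisor. The \emph{directions} at a point of the tree are the connected components of its complement.

\subsection{Mixed determinants of lattices}

Let $V$ be an $r$-dimensional $K$-vector space with a basis. For lattices $L_1,\ldots,L_r\subseteq V$, put
\begin{align*}
\ord(L_1,\ldots,L_r)&=\min\{\val\det(f_1,\ldots,f_r)\mid f_s\in L_s\},\qquad\ord(L)=\ord(L,\ldots,L),\\
\mu(L_1,\ldots,L_r)&=\ord(L_1,\ldots,L_r)-\frac1r\sum_{s=1}^r\ord(L_s).
\end{align*}
The number $\mu$ does not change if we change the basis or rescale the lattices. These invariants were studied by Le and O'Dorney \cite{LO15}. The next lemma is a form of Le's min-max theorem \cite[Theorem~3.1]{Le17}.

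\begin{lemma}
\label{lem:minmax}
We have $\ord(L_1,\ldots,L_r)=\max_{\lambda\in\ZZ^r}\bigl(\ord(\sum_st^{\lambda_s}L_s)-\sum_s\lambda_s\bigr)$.
\end{lemma}

\begin{proof}
The inequality $\geq$ is clear. Let $\lambda$ attain the maximum, put $N=\sum t^{\lambda_s}L_s$, and let $U_s$ be the image of $t^{\lambda_s}L_s$ in $N/tN$. Lowering $\lambda_s$ by one for all $s$ in a set $A$ changes the maximized quantity by $|A|-\dim\sum_{s\in A}U_s$. Hence $\dim\sum_{s\in A}U_s\geq|A|$ for all $A$. By Rado's theorem \cite{Rad42}, this condition guarantees a basis of $N/tN$ with one vector in each $U_s$. Lifting it gives the equality.
\end{proof}

\section{Compact moduli of points on a rational normal curve}

\subsection{Coordinates on the Hilbert scheme of the diagonal}

Let $\mathbf{H}^\circ\subseteq\mathbf{H}$ be the orbit of the diagonal under $\mathbf{G}=\prod_I\mathrm{GL}(E_I)$. A point of $\mathbf{H}^\circ$ is given by identifications of all the $E_I$ with one vector space $V$. Let $\beta=(\beta_I)$ satisfy $0\leq\beta_I\leq r-1$ and $\sum\beta_I=r$. The wedge product $\bigotimes_I\bigwedge^{\beta_I}E_I\to\bigwedge^rV$ defines, up to a scalar, a tensor
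\[
\Delta_\beta\in\Lambda_\beta:=\textstyle\bigotimes_I\bigwedge^{\beta_I}E_I^\vee.
\]
These tensors appear in \cite[Remark~3.8]{CS10}, where their relation to $\mathbf{H}$ is raised as a question. They are analogous to the multifocal tensors of computer vision \cite{OT17}. We use the reduction to a Borel-fixed point from \cite{CS10}, an idea credited there to Brion.

\begin{proposition}
\label{prop:hilb}
The map $(\Delta_\beta)\colon\mathbf{H}^\circ\to\prod_\beta\PP(\Lambda_\beta)$ extends to a closed embedding of the closure of $\mathbf{H}^\circ$ in $\mathbf{H}$.
\end{proposition}

\begin{proof}
Regard $S$ as the ring of polynomial functions of vectors $x_I\in E_I^\vee$. Given $\Delta\in\Lambda_\beta$, wedge its $I$-th factor with $x_I$ for every $I$ with $\beta_I>0$. Let $\Eq(\Delta)\subseteq S$ be the span of the coordinates of the result. On the diagonal all $x_I$ are multiples of one nonzero $x\in V^\vee$. There $\Eq(\Delta_\beta)$ vanishes, because contraction with $x$ takes values in the exterior algebra of $\ker x$, and $\bigwedge^r\ker x=0$. Let $\Gamma\subseteq\mathbf{H}\times\prod\PP(\Lambda_\beta)$ be the closure of the graph. By continuity, $\Eq(\Delta_\beta)\subseteq J$ at each point $(J,(\Delta_\beta))$ of $\Gamma$. We claim that at each such point:
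\begin{enumerate}
\item[(a)] the spaces $\Eq(\Delta_\beta)$ generate the ideal $J$;
\item[(b)] the vector space $\{\Delta\in\Lambda_\beta\mid\Eq(\Delta)\subseteq J\}$ is one-dimensional for every $\beta$.
\end{enumerate}
The locus where (b) fails, or where (a) fails in a given multidegree, is closed and $\mathbf{G}$-invariant. By Borel's fixed point theorem it suffices to check the claim at Borel-fixed points.

Choose bases $x_{0,I},\ldots,x_{r-1,I}$ of $E_I$, with dual bases $e_{i,I}$. Take the Borel subgroup preserving the subspaces $\langle x_{i,I}\mid i\geq k\rangle$. By \cite[proof of Theorem~2.1]{CS10}, the only Borel-fixed point of $\mathbf{H}$ is
\[
Z=\bigcap_c\,(x_{i,I}\mid i>c_I),\qquad\text{where }c_I\geq0\text{ and }\textstyle\sum_Ic_I=r-1.
\]
A product $\prod_{I\in A}x_{i_I,I}$ lies in $Z$ if and only if $\sum i_I\geq r$, and such products generate $Z$. The only Borel-fixed point of $\PP(\Lambda_\beta)$ is $\Delta^0_\beta=\bigotimes_I(e_{0,I}\wedge\cdots\wedge e_{\beta_I-1,I})$. The space $\Eq(\Delta^0_\beta)$ is spanned by the products $\prod_{\beta_I>0}x_{i_I,I}$ with $i_I\geq\beta_I$. This proves (a).

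The space in (b) is stable under the maximal torus, so it is spanned by basis tensors $\bigotimes_I\bigwedge_{i\in A_I}e_{i,I}$. The equations of such a tensor include $\prod_{\beta_I>0}x_{i_I,I}$, where $i_I\leq\beta_I$ is the least index outside $A_I$. This product lies in $Z$ only if $i_I=\beta_I$ for all $I$. So the tensor is $\Delta^0_\beta$, which proves (b).

Let $X$ be the image of $\Gamma$ in $\prod\PP(\Lambda_\beta)$. By (a), the graded pieces of the quotient of $S\otimes\mathcal{O}_X$ by the $\Eq(\Delta_\beta)$ have constant fiber dimension. As $X$ is reduced, they are locally free. This gives a morphism $X\to\mathbf{H}$ with graph $\Gamma$. By (b), the line spanned by $\Delta_\beta$ is the kernel of a vector bundle map of constant rank on the closure of $\mathbf{H}^\circ$. This gives the inverse morphism.
\end{proof}

\subsection{The compactification as a blow up}

Let $\ell_i$ be a linear form in $x,y$ vanishing at $p_i\in\PP^1$. Write $[ij]=\det(\ell_i,\ell_j)$ and $\ell_A=\prod_{i\in A}\ell_i$. For distinct $i,j\in I$, put
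\[
f_{I,ij}=[ij]\,\ell_{I\setminus\{i,j\}},\qquad\text{so that}\qquad\frac{f_{I,ij}}{\ell_I}\,(y\,dx-x\,dy)=d\log\frac{\ell_i}{\ell_j}.
\]
For a frame $I$, the rule $X_i-X_j\mapsto f_{I,ij}$ identifies $E_I$ with the space $V$ of binary forms of degree $d$. The resulting map $\PP^1\to\PP_I$ sends $p_i$ to the $i$-th coordinate point for $i\in I$. So it is the Veronese embedding followed by $\psi_I$, and it is also the map in (M2). Unless stated otherwise, determinants in $V$ refer to the monomial basis.

\begin{definition}
\label{def:ideal}
Let $\bI=(I_1,\ldots,I_r)$ be a tuple of frames, possibly with repetitions. The determinants
\[
\det(f_{I_1,i_1j_1},\ldots,f_{I_r,i_rj_r})
\]
are $\mathrm{SL}_2$-invariant, and all have the same multidegree in $\ell_1,\ldots,\ell_n$. Divide them by a fixed Laurent monomial of that multidegree in the $[ij]$. This gives regular functions on $\M_{0,n}$ without common zeros. We denote by $\dd_\bI$ the fractional ideal that they generate on $\Mb_{0,n}$.
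\end{definition}

\begin{theorem}
\label{thm:blowup}
The isomorphism $\mathbf{V}(r,n)\cong\M_{0,n}$ extends to a morphism $g\colon\Vb(r,n)\to\Mb_{0,n}$, and $g$ is the blow up of $\prod_\bI\dd_\bI$.
\end{theorem}

\begin{proof}
Projection from $r-2$ points of a rational normal curve maps the curve isomorphically to $\PP^1$. Hence the cross-ratios defining $\overline{\mathbf{B}}(r,n)$ restrict to the usual cross-ratios on $\M_{0,n}$. By (M1), the closure of $\mathbf{V}(r,n)$ in $\overline{\mathbf{B}}(r,n)$ is $\Mb_{0,n}$. By Proposition~\ref{prop:hilb}, $\Vb(r,n)$ is the closure of the graph of $(\Delta_\beta)\colon\Mb_{0,n}\dashrightarrow\prod\PP(\Lambda_\beta)$. If each frame $I$ occurs $\beta_I$ times in $\bI$, then $\Delta_\beta$ is given by the linear system spanned by the generators of $\dd_\bI$. The remaining tuples $(I,\ldots,I)$ give principal ideals.
\end{proof}

\subsection{A criterion for being tropical}

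For an arc $\bp$, choose the $\ell_i$ over $K$ and put
\[
L_I=L_I(\bp)=\sum_{i,j\in I}Rf_{I,ij},\qquad\mu_\bI(\bp)=\mu(L_{I_1},\ldots,L_{I_r}).
\]
The lattices $L_I$ are dual to the stable lattices of $\bp$. The Vandermonde determinant gives $\ord(L_I)=\sum_{\{i,j\}\subseteq I}\val[ij]$. Hence $\mu_\bI(\bp)$ differs from the order of $\dd_\bI$ along $\bp$ by a linear function of $\trop(\bp)$.

A point $w$ of $\Sigma_n$ assigns weights to the boundary divisors through a stratum of $\Mb_{0,n}$. It thus defines a monomial valuation at the generic point of that stratum. Let $F_\bI(w)$ be its value on $\dd_\bI$. On each cone, $F_\bI$ is a minimum of finitely many integral linear functions.

\begin{definition}
\label{def:fan}
Let $\widehat{\Sigma}(r,n)$ be the coarsest refinement of $\Sigma_n$ on whose cones all the functions $F_\bI$ are linear.
\end{definition}

\begin{lemma}
\label{lem:extend}
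Let $\overline{Y}$ be a tropical compactification of a variety $Y$. Every morphism $\M_{0,n}\to Y$ extends to $\Mb(\Sigma)\to\overline{Y}$ for some refinement $\Sigma$ of $\Sigma_n$.
\end{lemma}

\begin{proof}
The morphism is given by units. So it is the restriction of a homomorphism from the intrinsic torus, followed by a translation. Since $\overline{Y}$ is proper, the induced linear map sends the support of $\Sigma_n$ into the support of the fan of $\overline{Y}$. Refine $\Sigma_n$ so that cones map into cones.
\end{proof}

\begin{proposition}
\label{prop:criterion}
The following are equivalent:
\begin{enumerate}
\item $\Vb(r,n)^\nu$ is a tropical compactification, for some embedding of $\M_{0,n}$ in a torus;
\item the identity of $\M_{0,n}$ extends to a morphism $\Mb(\Sigma)\to\Vb(r,n)$ for some $\Sigma$;
\item for every $\bI$, the number $\mu_\bI(\bp)$ depends only on $\trop(\bp)$;
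\item the identity of $\M_{0,n}$ extends to an isomorphism $\Mb(\widehat{\Sigma}(r,n))\cong\Vb(r,n)^\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (M3), (4) implies (1). By Lemma~\ref{lem:extend}, (1) implies (2).

Assume (2). We may take $\Sigma$ smooth. By Theorem~\ref{thm:blowup}, $\dd_\bI$ becomes invertible on $\Mb(\Sigma)$. It is trivial on $\M_{0,n}$, so it is the ideal of the pullback of a toric divisor. The order of such a divisor along $\bp$ depends only on $\trop(\bp)$. This gives (3).

Assume (3). Given an integral point $w$, take an arc through a general point of its stratum, with the prescribed orders and general leading coefficients. Along this arc $\dd_\bI$ has order $F_\bI(w)$. By (3), the same holds along every arc with tropicalization $w$. Let $D_\bI$ be the Cartier boundary divisor on $Y=\Mb(\widehat{\Sigma}(r,n))$ whose multiplicities are the values of $F_\bI$ at the primitive ray generators. Since $Y$ is normal, $\dd_\bI\mathcal{O}_Y\subseteq\mathcal{O}_Y(-D_\bI)$. The two sides have the same order along every arc, and every closed point of $Y$ is the limit of an arc in $\M_{0,n}$. So they are equal, and we obtain a birational morphism $Y\to\Vb(r,n)$ over $\Mb_{0,n}$.

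The line bundle $\mathcal{O}_Y(-\sum D_\bI)$ is pulled back from $\Vb(r,n)$. It is ample over $\Mb_{0,n}$, because $\widehat{\Sigma}(r,n)$ consists of the domains of linearity of the function $\sum F_\bI$, which is concave on each cone of $\Sigma_n$. Hence $Y\to\Vb(r,n)$ is finite, which gives (4).
\end{proof}

\section{One-parameter degenerations and their stable lattices}

In this section we decide when condition (3) of Proposition~\ref{prop:criterion} holds.

\subsection{Rigidity for \texorpdfstring{$n\leq r+5$}{n at most r+5}}

\begin{theorem}
\label{thm:rigid}
Let $n\leq r+5$, and let $\bp,\bp'$ be arcs with $\trop(\bp)=\trop(\bp')$. Then some $\Phi\in\mathrm{GL}(V)$ sends the class of $L_I(\bp)$ to the class of $L_I(\bp')$ for every frame $I$. In particular, $\mu_\bI(\bp)=\mu_\bI(\bp')$ for all $\bI$.
\end{theorem}

\begin{proof}
Choose an affine coordinate $z$ with $p_n=p_n'=\infty$, and take $\ell_i=z-p_i$ and $\ell_n=1$. After rescaling $\bp'$, we have $|p_i-p_j|=|p_i'-p_j'|$ for all $i,j<n$. Realize $\trop(\bp)$ as the tree $T$ of closed discs of positive real radius centered at the $p_i$, $i<n$. Equal radii and corresponding centers identify $T$ with the tree of $\bp'$. For $q\in T$ of radius $\rho$, let $|h|_q$ be the Gauss norm of a rational function $h$, and put $|h\,dz|_q=\rho\,|h|_q$. We use two standard facts, which are forms of the Schwarz lemma and of the Mittag-Leffler decomposition (see \cite[Chapter~2]{FvdP04}).
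\begin{enumerate}
\item[(A)] Let $U$ be an open disc of $\PP^1$, possibly containing $\infty$, with boundary point $u$. If a differential $\eta$ has no poles in $U$, then $|\eta|_q\leq e^{-\dist(u,q)}|\eta|_u$ for $q$ in $U$. If a function $h$ has at most one zero in $U$, counted with multiplicity, then $|h|_q\geq e^{-\dist(u,q)}|h|_u$.
\item[(B)] Group the terms of $\omega=\sum_{i<n}c_i\,dz/(z-p_i)$ by the direction of $p_i$ at $q$. Then $|\omega|_q$ is the largest of the norms of the groups.
\end{enumerate}
A polynomial $f\in V$ lies in $L_I$ if and only if all residues of $f\,dz/\ell_I$ lie in $R$. By (B), this is equivalent to $|f\,dz/\ell_I|\leq1$ on $T$.

\smallskip
\textbf{Reduction to two moves.} For a vertex or leg $u$, let $i(u)$ be the least label on or below $u$, with the leg $n$ at the top. We transform $\bp$ into $\bp'$ from the top down, preserving all $|p_i-p_j|$. Start with a translation making $p_1=p_1'$. Suppose that $p_{i(u)}=p'_{i(u)}$ for a vertex $u$. We achieve $p_{i(w)}=p'_{i(w)}$ for all children $w$ of $u$ as follows.
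\begin{itemize}
\item If $u$ has valence at least four, translate the points of each child $w$ by $p'_{i(w)}-p_{i(w)}$. Put $\Gamma=\{u\}$.
\item If $u$ is trivalent, apply $z\mapsto p_{i(u)}+\zeta(z-p_{i(u)})$ to the points below $u$, for a suitable $\zeta\in R^\times$. If $u$ is the top vertex, this is a change of coordinate. Otherwise, let $\Gamma$ be the closed edge from $u$ to its parent.
\end{itemize}
So we may assume that $\bp'$ arises from $\bp$ by one move. In both cases $T\setminus\Gamma$ has at least four components. Each lies in its own open disc $U$ with boundary point on $\Gamma$. The marked points in $U$ are moved by a single affine isometry $g_U$, which fixes $\Gamma$ pointwise.

\smallskip
\textbf{Construction of $\Phi$.} Since $n-r-1\leq4$, there is a frame $I_0$ omitting at most one marked point from each $U$. For $f\in V$, put $\omega=f\,dz/\ell_{I_0}$. Define $\Phi(f)$ by requiring that $\omega'=\Phi(f)\,dz/\ell'_{I_0}$ has the same residue at each $p_i'$ as $\omega$ has at $p_i$.

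Let $I$ be any frame and $f\in L_I(\bp)$. The functions $|\ell_I/\ell_{I_0}|$ and $|\ell'_I/\ell'_{I_0}|$ on the two trees agree; call this function $\varphi$. We know that $|\omega|\leq\varphi$, and we must show that $|\omega'|\leq\varphi$. On $\Gamma$ this follows from (B), since each group of terms is moved by an isometry fixing $\Gamma$. (If $\Gamma$ is an edge, apply (B) in its interior and use continuity.)

Now consider a disc $U$ with boundary point $u$. The differential $g_U^*\omega'-\omega$ has no poles in $U$, and its norm at $u$ is at most $\varphi(u)$. The function $\ell_I/\ell_{I_0}$ has at most one zero in $U$. By (A),
\[
|g_U^*\omega'-\omega|_q\leq e^{-\dist(u,q)}\varphi(u)\leq\varphi(q)
\]
for all points $q$ of $T$ in $U$. So $|\omega'|\leq\varphi$ everywhere, and $\Phi(L_I(\bp))\subseteq L_I(\bp')$. The inverse move gives the other inclusion.
\end{proof}

\subsection{The cases \texorpdfstring{$n=r+6\leq11$}{n=r+6 at most 11}}

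For a vertex $u$ of $\trop(\bp)$, let $W_u$ be the lattice of linear forms spanned by $[jk]\ell_i$ and $[ik]\ell_j$, where $i,j,k$ lie in three different directions at $u$. Its class depends only on $u$. When the $\ell_i$ are scaled to be primitive in $W_u$, two of them form a basis exactly when they lie in different directions. Let $k_I(u)$ be the number of directions at $u$ that meet $I$, and put $m_I(u)=\max(k_I(u)-2,0)$.

\begin{lemma}
\label{lem:product}
Up to a scalar, $L_I=\prod_uW_u^{m_I(u)}$, where the product is taken in $K[x,y]$.
\end{lemma}

\begin{proof}
The statement makes sense for any set $I$ with $|I|\geq2$, and it is trivial for $|I|=2$. Add a label $0$ to $I$. The identity $[0j]\ell_i-[0i]\ell_j=[ij]\ell_0$ shows that
\begin{equation}
\label{eq:recursion}
L_{I\cup\{0\}}=\ell_0L_I+R\,[0i]\,\ell_{I\setminus\{i\}}\qquad\text{for every }i\in I.
\end{equation}
Let $u$ be the vertex where the leg $0$ joins the subtree spanned by $I$. Adding $0$ raises $m_I(u)$ by one and leaves the other exponents unchanged. Normalize so that $W_u=Rx+Ry$ and all $\ell_i$ are primitive. Then all $[0i]$ are units, and for each $j\in I$ some $[ij]$ with $i\in I$ is a unit. Since $W_u=R\ell_0+R\ell_i$ for each $i\in I$, we get
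\[
W_uL_I=\ell_0L_I+\sum_{i,j\in I}R\,[ij]\,\ell_{I\setminus\{j\}}=L_{I\cup\{0\}}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:star}
Over a field of characteristic zero, let $G$ be a binary form of degree $d+3$ that is a product of powers of at most five pairwise non-proportional linear forms. Let $h_1,\ldots,h_m$ be divisors of $G$ of degree at most $d$. Then the dimension of the degree $d$ part of the ideal $(h_1,\ldots,h_m)$ depends only on the exponents in the factorizations.
\end{lemma}

\begin{proof}
Dehomogenize so that no root is at infinity. The pairing $(f,\theta)\mapsto\sum_{G=0}\operatorname{Res}(f\theta\,dz/G)$ on polynomials modulo $G$ is perfect. Put $Y_s=G/h_s$. A polynomial $\theta$ annihilates the multiples of $h_s$ of degree at most $d$ if and only if it is congruent modulo $Y_s$ to a polynomial of degree at most one. This is a system of $\deg Y_s-2$ linear conditions. If $\deg\gcd(Y_s,Y_{s'})\geq2$, the two systems together are equivalent to the system for $\operatorname{lcm}(Y_s,Y_{s'})$. After repeated merging, we obtain a collection of divisors $Y$ of $G$ whose pairwise greatest common divisors have degree at most one. It suffices to show that their conditions are independent.

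Suppose that $\sum\xi_Y=0$, where $\xi_Y$ is a functional on polynomials modulo $Y$ that kills $1$ and $z$. A point is a multiple root of at most one $Y$. So no $\xi_Y$ involves derivatives, and each is a combination of evaluations. A nonzero $\xi_Y$ involves at least three points, each of which is also involved in another $\xi_{Y'}$. Two of the functionals share at most one point. So if one is nonzero, then at least three are, and these involve at least $3+2+1=6$ points. This is impossible.
\end{proof}

\begin{proposition}
\label{prop:three}
If $n=r+6\leq11$, then $\mu_\bI(\bp)$ depends only on $\trop(\bp)$.
\end{proposition}

\begin{proof}
Call a vertex \emph{extremal} if it lies on at most one bounded edge. Each extremal vertex carries at least two legs, so there are at most five. Choose one marked point at each, and choose further marked points if needed to have at least three. Let $k$ be the number of chosen points.

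Fix a vertex $v$, write $W=W_v$, and scale the forms to be primitive in $W$. For $u\neq v$ we can take
\begin{equation}
\label{eq:Wu}
W_u=R\ell+t^{\dist(u,v)}W,
\end{equation}
where $\ell$ is the form of any chosen point lying beyond $u$, as seen from $v$. We represent $L_I$ by the product in Lemma~\ref{lem:product}. Multiplying out writes $L_I$ as a sum of modules $t^e(h)$, where $h$ is a monomial in the chosen forms and $(h)=hW^{d-\deg h}$. The list of pairs $(e,h)$ depends only on the tree and on $I$. From the definition of $m_I$ we have:
\begin{enumerate}
\item[$(\ast)$] if $m\geq1$ factors of $L_I$ lie beyond an edge, then so do at least $m+1$ points of $I$.
\end{enumerate}
By Lemma~\ref{lem:minmax}, it suffices to show that $\ord(N)$ depends only on the tree for each lattice $N=\sum_st^{\lambda_s}L_{I_s}$. Here we may use any basis of $V$ that does not depend on $\lambda$ or $\bI$.

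\smallskip
\textbf{Case 1: $k=3$.} Put the chosen points at $0,1,\infty$, and let $v$ be the vertex separating them. By \eqref{eq:Wu}, the lattices themselves depend only on the tree.

\smallskip
\textbf{Case 2: $k\geq4$, and the chosen points lie in distinct directions at some vertex $v$.} By $(\ast)$, all the monomials $h$ divide one monomial of degree at most $n-k\leq d+3$. Write $N=\sum t^{e_h}(h)$ and $N_e=\sum_{e_h\leq e}(h)$. By Lemma~\ref{lem:star}, the rank of $N_e$ depends only on the tree, and it equals the dimension of the image of $N_e$ in $W^d/tW^d$. So $N_e$ is a direct summand of $W^d$. In a basis of $W^d$ we get $\ord(N)=\sum_ee\,(\rk N_e-\rk N_{e-1})$.

\smallskip
\textbf{Case 3: $k=4$, and we are not in Case 2.} Put the chosen points at $0,\sigma,1,\infty$, with $\val\sigma>0$ determined by the tree. Let $v$ separate $0,1,\infty$. By \eqref{eq:Wu}, the lattices depend only on the tree and on $\sigma$. Two elements of the same positive valuation $m$ are $m$-th powers of uniformizers. So a continuous $\CC$-automorphism of $K$ takes one to the other. Such an automorphism matches the lattices and preserves $\mu$.

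\smallskip
\textbf{Case 4: $k=5$, and we are not in Case 2.} Here $n\in\{10,11\}$. We can choose $v$ and an affine coordinate so that $W=R+Rz$ and the chosen forms are
\[
a_1=z,\qquad a_2=z-\sigma,\qquad b_1=z-1,\qquad b_2=z-1-\tau,\qquad c=1,
\]
where $|\sigma|<1$, and either $|\tau|<1$ or $|\tau|=|1+\tau|=1$. Two legs at each extremal vertex account for ten marked points. If $n=11$, then after relabeling we may assume that the last leg is attached along the path from $v$ to $c$ (\emph{type C}), or along the path from $v$ to $a_1$ but not at $v$ (\emph{type A}). Define a form $G$ of degree $d+2$ by
\[
G=a_1a_2b_1b_2c\ \ (n=10),\qquad G=a_1a_2b_1b_2c^2\ \ (\text{type C}),\qquad G=a_1^2a_2b_1b_2c\ \ (\text{type A}).
\]
Let $G_a$ be the part of $G$ involving $a_1,a_2$.

\smallskip
\emph{Generators.} Multiply out $L_I$ one factor at a time, starting with the factors farthest from $v$. When \eqref{eq:Wu} offers a choice of $\ell$, choose in each term a form that keeps the $a$-part, respectively the $b$-part, of $h$ a divisor of $G$. If there is none, choose $a_1$, respectively $b_1$. By $(\ast)$, every resulting $h$ divides $G$, or is divisible by $a_1G_a$, or is divisible by $b_1^2b_2$. The last possibility requires $|\tau|<1$. The monomials $a_1G_a$ and $b_1^2b_2$ have degree at least $d-1$, and a further factor of $h$ must lie in another direction at $v$. Also by $(\ast)$, an $h$ of degree $d$ involves at most two directions. In particular, it is not $G/(a_2b_j)$.

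Next we raise all degrees to $d$, using $(h)=(hp)+(hq)$ for forms $p,q$ in different directions at $v$. If $h\nmid G$, take $p,q$ in directions not involved in $h$. If $h\mid G$, take $p,q$ among the factors of $G/h$. This is possible unless $G/h=a_1^2a_2$, in which case we take $a_1,b_1$. Whenever $G/h$ is a cubic divisible by some $a_2b_j$, we take $p=a_2$ and $q=b_j$.

We obtain a list of generators $t^eh$ of $N$, with $\deg h=d$, that depends only on the tree, $\bI$ and $\lambda$. By the last rule, it has the following property:
\begin{enumerate}
\item[$(\ast\ast)$] if $t^eG/(a_2b_j)$ is on the list, then so is $t^eG/(b_1b_2)$.
\end{enumerate}

\smallskip
\emph{Partial fractions.} A basis of $G^{-1}V$ is given by $\alpha_i=1/a_i$ and $\beta_j=1/b_j$, together with
\[
\delta=1\ \ (\text{type C}),\qquad\delta=\frac1z+\frac{\sigma}{(1-\sigma)z^2}\ \ (\text{type A}).
\]
Up to units of $R$, the possible quotients $h/G$ are listed below. Those marked $\dagger$ occur only when $|\tau|<1$.
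\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
&h/G&\text{expansion}\\ \hline
\text{all types}&1/(a_ic),\ \ 1/(b_jc),\ \ 1/(a_ib_j)&\alpha_i,\ \ \beta_j,\ \ \alpha_i-\beta_j\\
&1/(a_1a_2),\ \ 1/(b_1b_2)&(\alpha_1-\alpha_2)/\sigma,\ \ (\beta_1-\beta_2)/\tau\\
&a_1/(b_1b_2c)&(\beta_1-(1+\tau)\beta_2)/\tau\\
&b_1/(a_1a_2c)\ \dagger&(\alpha_1-(1-\sigma)\alpha_2)/\sigma\\ \hline
\text{type C}&1/c^2&\delta\\
&a_1/(b_1c^2),\ \ a_1/(b_2c^2)&\delta+\beta_1,\ \ \delta+(1+\tau)\beta_2\\
&b_1/(a_1c^2)\ \dagger,\ \ b_1/(a_2c^2)\ \dagger&\delta-\alpha_1,\ \ \delta-(1-\sigma)\alpha_2\\ \hline
\text{type A}&1/a_1^2,\ \ b_1/(a_1^2a_2)&(\delta-\alpha_1)/\sigma,\ \ (\delta-\alpha_2)/\sigma^2\\
&b_1/(a_1^2c)\ \dagger&(\alpha_1-(1-\sigma)\delta)/\sigma
\end{array}
\]

\smallskip
\emph{Determinants.} Each generator involves at most two basis vectors, so the list is a gain graph in the sense of \cite{Zas91}. Its vertices are the basis vectors. A multiple of a basis vector is a half-edge. A multiple of $\epsilon-\gamma\epsilon'$ is an edge from $\epsilon$ to $\epsilon'$ with gain $\gamma$, and with gain $\gamma^{-1}$ in the opposite direction. The gain of a path or cycle is the product of the gains along it.

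A set of $r$ generators is a basis exactly when each component of its graph is a tree with one half-edge, or has no half-edge and a single cycle, of gain $\gamma\neq1$. Up to a unit, its determinant is then the product of the scalar coefficients of the generators and the factors $1-\gamma$. The number $\ord(N)$ is the least valuation of such a determinant.

The gain of a cycle has the form $\gamma=\pm(1-\sigma)^i(1+\tau)^j$. If $|\tau|=1$, the table shows that $\gamma$ is $1$ or $(1+\tau)^{\pm1}$. Then $1-\gamma$ is zero or a unit, respectively, and we are done. If $|\tau|<1$, the tree determines $\val(1-\gamma)$ unless the sign is $+$ and $ij\neq0$. Call such a cycle \emph{mixed}. It remains to show that a basis of least valuation has no mixed cycle.

A cycle that passes from some $\alpha$ to some $\beta$ through $\delta$ has sign $-$. So a mixed cycle consists of a path from $\alpha_1$ to $\alpha_2$, a path from $\beta_1$ to $\beta_2$ of gain $(1+\tau)^{\pm1}$, and two edges joining these paths. One of these two edges is a generator $t^eG/(a_2b_l)$. By $(\ast\ast)$ we may replace it by $t^eG/(b_1b_2)$. The component stays connected, and its new cycle has gain $(1+\tau)^{\pm1}$. In the determinant, the factor $t^e(1-\gamma)$ is replaced by $t^e\tau^{-1}\cdot\tau=t^e$, up to a unit. Since $|1-\gamma|<1$, the valuation strictly decreases.
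\end{proof}

\subsection{Degenerations not determined by the tree}

A \emph{witness} for $(r,n)$ consists of a tuple $\bI$ and two $n$-tuples of pairwise non-proportional linear forms over $K$, with the same valuations $\val[ij]$ but different values of $\ord(L_{I_1},\ldots,L_{I_r})$. The two arcs then have the same tree and different values of $\mu_\bI$. We call a witness \emph{special} if some label is omitted by exactly one of the distinct frames in $\bI$.

\begin{example}
\label{ex:ten}
Let $(r,n)=(3,10)$ and $\chi\in\{-1,2\}$. Take four groups of $3,3,2,2$ forms, congruent modulo $t$ to
\[
x,\qquad y,\qquad x-y,\qquad x-\chi y,
\]
with $\val[ij]=1$ inside each group. Let $I_1,I_2,I_3$ meet the groups in $(3,1,0,0)$, $(1,3,0,0)$ and $(0,0,2,2)$ labels. Modulo $t$, their lattices are spanned by $x^2$, by $y^2$, and by $(x-y)(x-\chi y)$. The determinant of these three forms is $\pm(1+\chi)$. So $\ord(L_{I_1},L_{I_2},L_{I_3})$ is zero for $\chi=2$ and positive for $\chi=-1$. The witness is special, since the label of $I_2$ in the first group is omitted only by $I_3$.

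Geometrically, for $\chi=-1$ two tangents and a chord of the conic are concurrent. This is a limiting case of the condition defining the Keel--Vermeire divisors \cite{Ver02}.
\end{example}

\begin{example}
\label{ex:twelve}
Let $(r,n)=(6,12)$, $\sigma=t$ and $\tau=\pm t$. Take five groups of $3,2,2,2,3$ forms, congruent modulo $t^4$ to
\[
x,\qquad x-\sigma y,\qquad x-y,\qquad y-\tau x,\qquad y,
\]
with $\val[ij]=4$ inside each group. We use four frames. The table gives the number of labels from each group, and the lattice modulo $t^4$ with $y=1$.
\[
\begin{array}{lll}
I_1:&(2,0,0,2,3)&\quad x(1-\tau x)\,\langle1,\tau x\rangle\\
I_2:&(3,2,0,0,2)&\quad x^2(x-\sigma)\,\langle x,\sigma\rangle\\
I_3:&(3,0,2,2,0)&\quad(x-1)\,x^2(1-\tau x)\,\langle1,x\rangle\\
I_4:&(0,2,2,0,3)&\quad(x-1)(x-\sigma)\,\langle1,x\rangle
\end{array}
\]
Let $\bI=(I_1,I_2,I_3,I_3,I_4,I_4)$. On polynomials of degree at most four, consider the functional
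\[
\theta(q)=\det(q,\ x-\sigma,\ x^2-\sigma x,\ x^2-\tau x^3,\ x^3-\tau x^4).
\]
Its values at $1,x,x^2,x^3,x^4$ are $\tau^2,\sigma\tau^2,\sigma^2\tau^2,\sigma^2\tau,\sigma^2$. Let $f_1,f_2$ belong to the first two modules of the table. The determinant of $f_1,f_2$ and the four generators of the last two modules is $\pm\theta(q)$, where
\[
q=\frac{f_1(1)f_2-f_2(1)f_1}{x-1}\in Rx+Rx^2+Rx^3.
\]
Modulo $t$ we have $f_1\equiv f_1(1)x$ and $f_2\equiv f_2(1)x^4$, so $q\equiv f_1(1)f_2(1)(x+x^2+x^3)$. Therefore
\[
\theta(q)\equiv f_1(1)f_2(1)\,\sigma\tau(\sigma+\tau)\pmod{t^4}.
\]
The mixed determinant thus has order $3$ for $\tau=t$, and order at least $4$ for $\tau=-t$. The witness is special, since a label of $I_1$ in the first group is omitted only by $I_4$.
\end{example}

\begin{lemma}
\label{lem:padding}
A witness for $(r,n)$ gives a witness for $(r,n+1)$. A special witness for $(r,n)$ gives a special witness for $(r+1,n+1)$.
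\end{lemma}

\begin{proof}
Add to both tuples the form $\ell_0=\ell_1+\varepsilon\ell_2$, where $\varepsilon$ is a high power of $t$. The valuations of the brackets still agree. This proves the first claim.

For the second, we may assume that $1$ is the label omitted by only one frame $I$ of $\bI$. Consider the tuple $(I_1\cup\{0\},\ldots,I_r\cup\{0\},I\cup\{0\})$, in which again only one frame omits $1$. The determinants that compute its order are polynomials in $\varepsilon$, and we first evaluate at $\varepsilon=0$. By \eqref{eq:recursion}, the module $L_{I_s\cup\{0\}}$ becomes $\ell_1L_{I_s}$ if $1\in I_s$. The module $L_{I\cup\{0\}}$ becomes $\ell_1L_I+Rf$, with $f=[1i]\ell_{I\setminus\{i\}}$. A nonzero determinant of these generators uses $f$ exactly once, and
\[
\det(\ell_1f_1,\ldots,\ell_1f_r,f)=\pm\prod_{j\in I}[1j]\cdot\det(f_1,\ldots,f_r).
\]
So at $\varepsilon=0$ the order is $\ord(L_{I_1},\ldots,L_{I_r})+\sum_{j\in I}\val[1j]$. It is finite, so it is unchanged when $\val\varepsilon$ is large. It takes different values on the two arcs.
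\end{proof}

\subsection{Proof of the classification}

\begin{theorem}
\label{thm:tropical}
The compactification $\Vb(r,n)^\nu$ is tropical if and only if \eqref{eq:range} holds. In that case it is isomorphic to $\Mb(\widehat{\Sigma}(r,n))$.
\end{theorem}

\begin{proof}
If \eqref{eq:range} holds, then condition (3) of Proposition~\ref{prop:criterion} follows from Theorem~\ref{thm:rigid} and Proposition~\ref{prop:three}. Otherwise, either $n\geq r+7$, or $n=r+6$ and $r\geq6$. Lemma~\ref{lem:padding} produces a witness from Example~\ref{ex:ten} in the first case, and from Example~\ref{ex:twelve} in the second. So condition (3) fails.
\end{proof}

\begin{corollary}
\label{cor:larger}
Suppose that \eqref{eq:range} fails, and let $Y\subseteq\mathbf{B}(r,n)$ be a closed subvariety containing $\mathbf{V}(r,n)$. Then the inclusion $Y\subseteq\Xb(r,n)$ extends to no tropical compactification of $Y$. This applies to $Y=\mathbf{B}(r,n)$, and to the self-dual locus in $\mathbf{B}(r,2r)$ for $r\geq6$.
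\end{corollary}

\begin{proof}
By Lemma~\ref{lem:extend}, an extension would give condition (2) of Proposition~\ref{prop:criterion}. For the last statement, recall that $2r$ points on a rational normal curve in $\PP^{r-1}$ are self-dual \cite{DO88,Gia13}.
\end{proof}

\section{The global family of degenerate rational normal curves}

\subsection{Construction of the family}

Let $\overline{\mathcal{D}}\to\Vb(r,n)$ be the pullback along $g$ of the universal curve over $\Mb_{0,n}$, with its $n$ disjoint sections.

\begin{theorem}
\label{thm:family}
The family of rational normal curves over $\mathbf{V}(r,n)$ extends to a closed embedding $\overline{\mathcal{D}}\hookrightarrow\overline{\mathcal{M}}|_{\Vb(r,n)}$. In every fiber $(X,C;p_1,\ldots,p_n)$, the tuple $(X;p_1,\ldots,p_n)$ is an $n$-pointed Mustafin degeneration of $\PP^{r-1}$, and $(C;p_1,\ldots,p_n)$ is a stable rational curve. The component of $C$ corresponding to a vertex $u$ has degree $m_I(u)$ with respect to $\PP_I$.
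\end{theorem}

\begin{proof}
The universal curve is $\Mb_{0,n+1}$. Every cross-ratio on it factors through the product of forgetful morphisms
\[
\Mb_{0,n+1}\longrightarrow\Mb_{0,n}\times\prod_I\Mb_{0,I\cup\{n+1\}}.
\]
So this morphism is a closed embedding by (M1). Combining it with (M2) embeds $\Mb_{0,n+1}$ in $\Mb_{0,n}\times\prod_I\PP_I$. The degree of a component with respect to $\PP_I$ is the degree of $\omega(\sum_{i\in I}p_i)$ on its image in the stable $I$-pointed curve, which is $m_I(u)$.

Pulling back along $g$ embeds $\overline{\mathcal{D}}$ in $\Vb(r,n)\times\prod_I\PP_I$. Over $\mathbf{V}(r,n)$ the image is the rational normal curve through the marked points, and it lies in $\overline{\mathcal{M}}$. Since $\overline{\mathcal{D}}$ is flat over an integral base, it is the scheme-theoretic closure of its restriction to $\mathbf{V}(r,n)$. Hence $\overline{\mathcal{D}}\subseteq\overline{\mathcal{M}}$. Every closed point of $\Vb(r,n)$ is the limit of an arc in $\mathbf{V}(r,n)$, and restricting to this arc gives the description of $(X;p_1,\ldots,p_n)$.
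\end{proof}

\subsection{Comparison with \texorpdfstring{$\Mb_{0,6}$}{M06}}

Let $D_{ab}\subseteq\Mb_{0,6}$ be the boundary divisor on which the points $a,b$ come together. There are $45$ curves $D_{ab}\cap D_{cd}$. They meet only at the $15$ points $D_{ab}\cap D_{cd}\cap D_{ef}$. The blow up below is the one given by the fan of \cite{GS26}. What is new is that it is $\SDb(3,6)$ itself.

\begin{theorem}
\label{thm:six}
The morphism $g\colon\SDb(3,6)\to\Mb_{0,6}$ is the blow up of the $15$ points, followed by the blow up of the strict transforms of the $45$ curves. In particular, $\SDb(3,6)$ is smooth.
\end{theorem}

\begin{proof}
We compute the ideals $\dd_\bI$, up to principal factors, in the local ring $\mathcal{O}$ of a closed point of $\Mb_{0,6}$. Lemma~\ref{lem:product} holds over $\mathcal{O}$ with the same proof. So does \eqref{eq:Wu}, with $t^{\dist(u,v)}$ replaced by the product of the local equations $t_e$ of the divisors corresponding to the edges between $u$ and $v$. The dual tree is a path or a tripod.

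\smallskip
\textbf{Paths.} Let the vertices be $u_0,\ldots,u_k$, and put $s_i=t_1\cdots t_i$. In suitable coordinates $W_{u_i}=\langle x,s_iy\rangle$. Up to a scalar, each $L_I$ is
\[
\langle s_i^{-1}x^2,\ xy,\ s_jy^2\rangle
\]
for an interval $[i,j]$ with $i\leq j$. For three such lattices, $\dd_\bI$ is generated by the $s_{j_p}/s_{i_q}$ with $p\neq q$. This ideal is principal unless one interval lies in the interior of the other two. In that case the inner vertices of the path carry two legs in total, each end carries two legs, and $\dd_\bI$ is $(t_1,t_k)$. This is the ideal of the curve $D_{ab}\cap D_{cd}$ through the point. Conversely, at a point of this curve the ideal is obtained for $\bI=(abcd,abcd,acef)$.

\smallskip
\textbf{Tripods.} Let $\ell,\ell',\ell''$ be forms in the three directions at the center. In the basis $\ell'\ell'',\ell\ell'',\ell\ell'$, each $L_I$ is diagonal, with $i$-th entry $t_i$ if $I$ contains the $i$-th pair of labels and $1$ otherwise. Expanding the determinant, $\dd_\bI$ is generated by the monomials $\prod_{i\notin B}t_i$. Here $B$ runs over the bases of a transversal matroid on $\{1,2,3\}$: a set is independent if its elements can be matched to distinct members of $\bI$ having entry $1$ there. From the list of matroids on three elements, $\dd_\bI$ is one of
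\[
(1),\qquad(t_i,t_j),\qquad(t_1,t_2,t_3),\qquad(t_1t_2,t_1t_3,t_2t_3).
\]
The tuples $(abcd,abcd,acef)$ give all three ideals $(t_i,t_j)$. The blow up of their product is covered by six smooth charts, with coordinates $t_i,\ t_j/t_i,\ t_l/t_j$. All the listed ideals are principal on these charts. These are also the charts obtained by blowing up the origin and then the three axes.

\smallskip
The statement now follows from Theorem~\ref{thm:blowup}.
\end{proof}

\end{document}
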